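\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cbar}{\overline{c}}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[A Short Proof of Population Stabilization]{A Short Proof of Population Stabilization in Branching Brownian Motion with Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the expected size of a branching Brownian motion killed near the curve $2t-\frac32\log t-\cbar/\sqrt t$. Henderson proved that this expectation converges at the rate $O(\log(t)/t)$ when $\cbar=3\sqrt\pi$, and at the exact rate $1/\sqrt t$ for every other $\cbar$. We give a short, self-contained proof of his theorem. Inverting time turns the problem into a heat equation in $\R^3$ with a linear potential. The expansion then follows from a crude bound and two uses of Duhamel's formula, and the constant $3\sqrt\pi$ comes from an elementary integral.
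\end{abstract}

\maketitle

\section{Introduction}

This note concerns a population of particles on the half-line. Each particle diffuses with generator $\partial_x^2$ and drift $-\dot X(t)$, divides in two at rate one, and dies when it touches the origin. Kesten~\cite{Kesten} identified $2$ as the constant drift at which survival becomes impossible. Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} showed that the mean density stays of order one if this drift is lowered by about $3/(2t)$. Henderson~\cite{Henderson} then found the next correction, which makes the mean population settle fastest.

We know of two proofs of this last result. Henderson works in self-similar variables. He combines the spectral theory of the harmonic oscillator with energy estimates, constructs a corrector by the Lax--Milgram theorem, identifies it through the asymptotics of hypergeometric series, and returns to pointwise bounds by parabolic estimates. Berestycki, Brunet, Harris and Roberts~\cite{BBHR} treat much more general data and boundaries. They use Girsanov's theorem and a fine analysis of coupled families of Bessel bridges. The proof below needs no spectral theory, special functions or couplings. Its main estimate is a second order Taylor expansion of the heat semigroup.

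\subsection*{Statement of Results}

The mean density of particles solves
\begin{equation}\label{e_v}
\begin{cases}
 v_t-\dot X(t)v_x=v_{xx}+v, & t>0,\ x>0,\\
 v(t,0)=0,\\
 v(0,x)=v_0(x),
\end{cases}
\end{equation}
and we fix $\cbar\in\R$ and take
\begin{equation}\label{e_X}
 X(t)=2(t+1)-\frac32\log(t+1)-\frac{\cbar}{\sqrt{t+1}}.
\end{equation}
Throughout, $v_0$ is bounded and measurable with compact support in $[0,\infty)$, and $v$ is the solution that is bounded on bounded time intervals. It is smooth up to $x=0$ for $t>0$.

\begin{nota}
The letter $C$ denotes a positive constant, not always the same one, that depends only on $\cbar$ and $v_0$. Further dependence is shown by a subscript. Both $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$.
\end{nota}

\begin{thm}[Henderson]\label{p_theorem}
Suppose that $v_0\ge0$ is not almost everywhere zero. There is $\alpha_0>0$ such that
\begin{equation}\label{e_lp}
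 \lim_{t\to\infty}\|v(t)-\alpha_0xe^{-x}\|_p=0\qquad\text{for all }p\in[1,\infty].
\end{equation}
Moreover, for large $t$,
\begin{align}
 \left|\alpha_0-\int_0^\infty v(t,x)\,dx\right|&\lesssim\frac{\log t}{t}
 &&\text{if }\cbar=3\sqrt\pi,\label{e_fast}\\
 \frac1{\sqrt t}\lesssim\left|\alpha_0-\int_0^\infty v(t,x)\,dx\right|&\lesssim\frac1{\sqrt t}
 &&\text{if }\cbar\ne3\sqrt\pi.\label{e_slow}
\end{align}
\end{thm}

In~\cite{Henderson}, positivity of $\alpha_0$ is asserted only for some data. Here, as in~\cite{BBHR}, it is obtained for all of them. Every part of the theorem comes from a single pointwise expansion.

\begin{lem}\label{p_main}
For $v_0$ of arbitrary sign, there is $\alpha_0\in\R$ such that, for all $t\ge2$ and $x\ge0$,
\begin{equation}\label{e_main}
 \left|v(t,x)-\alpha_0\left(1+\frac{\cbar-3\sqrt\pi}{\sqrt t}\right)xe^{-x}\right|
 \lesssim\frac{\log t}{t}\,x(1+x^2)e^{-x}.
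\end{equation}
If $v_0\ge0$ is not almost everywhere zero, then $\alpha_0>0$.
\end{lem}

For fixed $x$, this expansion is contained in~\cite[Theorem 2]{BBHR}, so our contribution is the proof. We use no result of~\cite{Henderson} or~\cite{BBHR}, only the maximum principle and It\^o's formula.

\subsection*{Connection With Fisher-KPP and Earlier Methods}

Equation~\eqref{e_v} models the leading edge of a front for the Fisher-KPP equation $U_t=U_{xx}+U(1-U)$. Bramson~\cite{Bramson} located such a front at $2t-\frac32\log t$, up to a constant. Ebert and van Saarloos~\cite{EvS} predicted the next term, $-3\sqrt{\pi/t}$, and Theorem~\ref{p_theorem} confirmed their constant for the linear model. Nolen, Roquejoffre and Ryzhik~\cite{NRR} later proved the prediction for the nonlinear equation, and Graham~\cite{Graham} carried the expansion further.

Several of our ingredients are borrowed. Trading the drift for a linear potential and passing to three dimensions is the analytic form of the Bessel bridge representation in~\cite{BBHR}, and the view of the correction as a Bessel expectation comes from that paper. The corresponding PDE transformations appear in work of Hern\'andez-del-Valle~\cite{HdV}. The inversion of time is Appell's transformation~\cite{Appell}. It was applied to boundary crossing by Alili and Patie~\cite{AP}, and a related time change is used in~\cite{BBHR}. Proving a rate $t^{-1/2}$ first and improving it afterwards is the order of steps in~\cite{Henderson}. The saving here is that, in the inverted variables, the limiting state is a constant and one elementary estimate, Lemma~\ref{p_heat}, performs both steps.

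\subsection*{Outline of the Paper}

Section~\ref{s_rates} derives Theorem~\ref{p_theorem} from Lemma~\ref{p_main}. In Section~\ref{s_inverted}, we change variables and reduce Lemma~\ref{p_main} to a short-time expansion for a heat equation in $\R^3$. That expansion is proved in Section~\ref{s_proof}.

\section{Deducing the Stabilization Rates From Lemma \ref{p_main}}\label{s_rates}

\begin{proof}[Proof of Theorem \ref{p_theorem}]
The function $x(1+x^2)e^{-x}$ lies in every $L^p(0,\infty)$, so \eqref{e_main} implies \eqref{e_lp}. Integrating \eqref{e_main} in $x$ gives
\[
 \int_0^\infty v(t,x)\,dx-\alpha_0=\frac{\alpha_0(\cbar-3\sqrt\pi)}{\sqrt t}+O\left(\frac{\log t}{t}\right).
\]
Since $\alpha_0>0$, both \eqref{e_fast} and \eqref{e_slow} follow.
\end{proof}

The same argument covers data of arbitrary sign, with $\alpha_0\in\R$. The lower bound in \eqref{e_slow} then holds exactly when $\alpha_0\ne0$.

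\section{Inverted Variables}\label{s_inverted}

We work with $t\ge1$. First we remove the drift by writing
\[
 v=\exp\left(-\frac{\dot X(t)x}{2}+\int_1^t\Big(1-\frac{\dot X^2}{4}\Big)\right)z,
 \qquad\text{so that}\qquad z_t=z_{xx}+\frac12\ddot Xxz.
\]
Next we factor out a solution of the heat equation:
\[
 z=xt^{-3/2}e^{-x^2/4t}\,h,
 \qquad\text{so that}\qquad h_t+\frac xth_x=h_{xx}+\frac2xh_x+\frac12\ddot Xxh.
\]
Finally, we set $s=1/t$, $r=x/t$ and $H(s,r)=h(t,x)$. As $\partial_t+\frac xt\partial_x=-s^2\partial_s$ and $\partial_x=s\partial_r$, we find, for $0<s\le1$,
\begin{equation}\label{e_H}
 -H_s=H_{rr}+\frac2rH_r+\kappa(s)rH,
 \qquad \kappa(s):=\frac{\ddot X(1/s)}{2s^3}=\frac{3}{4s}+O(s^{-1/2}).
\end{equation}

The function $H$ is smooth up to $r=0$ because $v/x$ is. Multiplying \eqref{e_H} by $r$ and letting $r\to0$ shows that $H_r(s,0)=0$. We may therefore regard $H$ as a radial $C^2$ function of $\xi\in\R^3$, with $r=|\xi|$, and \eqref{e_H} becomes
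\[
 -H_s=\Delta H+\kappa(s)|\xi|H\qquad\text{in }(0,1]\times\R^3.
\]
Comparison with the problem on the whole line gives, for $1\le t\le T$,
\[
 |v(t,x)|\le\frac{e^t}{\sqrt{4\pi t}}\int_0^\infty e^{-(x+X(t)-X(0)-y)^2/4t}|v_0(y)|\,dy\le C_Te^{C_Tx-x^2/4t}.
\]
Hence $H$ grows at most exponentially:
\begin{equation}\label{e_growth}
 |H(s,\xi)|\le C_Te^{C_T|\xi|}\qquad\text{for }1/T\le s\le1.
\end{equation}

Long times for $v$ correspond to $s\to0$, where $H$ has the following expansion.

\begin{lem}\label{p_expansion}
There is $\lambda\in\R$ such that, on $(0,1]\times\R^3$,
\[
 \left|H(s,\xi)-\lambda\big(1-3\sqrt{\pi s}\big)\right|\lesssim(s+|\xi|)\log(e/s)\,e^{C|\xi|/\sqrt s}.
\]
If $v_0\ge0$ is not almost everywhere zero, then $\lambda>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{p_main}]
Let $b=2-\dot X=\frac32t^{-1}-\frac{\cbar}{2}t^{-3/2}+O(t^{-2})$. Undoing the substitutions gives
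\[
 v(t,x)=A(t)\,xe^{-x}\,q(t,x)\,H(1/t,x/t),
\]
where
\[
 A(t)=t^{-3/2}\exp\int_1^t\Big(b-\frac{b^2}4\Big),\qquad q(t,x)=\exp\left(\frac{b(t)x}{2}-\frac{x^2}{4t}\right).
\]
Since $\dot A/A=-\frac{\cbar}2t^{-3/2}+O(t^{-2})$, there is $A_\infty>0$ with
\[
 A(t)=A_\infty\big(1+\cbar\,t^{-1/2}+O(1/t)\big).
\]
Since $b=O(1/t)$, we have $q\,e^{Cx/\sqrt t}\lesssim1$ and $|q-1|\lesssim(x+x^2)/t$. Lemma~\ref{p_expansion} thus yields, for $t\ge2$,
\[
 q(t,x)H(1/t,x/t)=\lambda\big(1-3\sqrt{\pi/t}\big)+O\left((1+x^2)\frac{\log t}{t}\right).
\]
Multiplying the last two displays proves \eqref{e_main}, with $\alpha_0=A_\infty\lambda$.
\end{proof}

\section{Proof of Lemma \ref{p_expansion}}\label{s_proof}

Let $B$ be a Brownian motion in $\R^3$ with generator $\Delta$, started at $0$, and let $P_uf(\xi)=\E f(\xi+B_u)$ be the heat semigroup. Put
\[
 g=H(1,\cdot),\qquad F(s,\xi)=\kappa(s)|\xi|H(s,\xi).
\]
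It\^o's formula, applied along $u\mapsto(s+u,\xi+B_u)$, gives the Feynman--Kac and Duhamel formulas
\begin{align}
 H(s,\xi)&=\E\left[g(\xi+B_{1-s})\exp\int_0^{1-s}\kappa(s+u)|\xi+B_u|\,du\right],\label{e_FK}\\
 H(s,\xi)&=P_{1-s}g(\xi)+\int_s^1P_{u-s}F(u,\cdot)(\xi)\,du.\label{e_Duhamel}
\end{align}
The local martingales involved are true martingales, because \eqref{e_growth} bounds them by the integrable random variable $C_{s,\xi}\exp(C_s\max_{u\le1}|B_u|)$.

For a function $G$ on $(0,1]\times\R^3$, we write
\[
 G=O_*(m(s))\qquad\text{if}\qquad|G(s,\xi)|\le C\,m(s)\,e^{C|\xi|/\sqrt s}\quad\text{for all }s,\xi.
\]
Such bounds may be multiplied together, and $|\xi|=O_*(\sqrt s)$. We start with a crude bound on $H$.

\begin{lem}\label{p_crude}
We have $H=O_*(1)$. If $v_0\ge0$ is not almost everywhere zero, then $\liminf_{s\to0}H(s,0)>0$.
\end{lem}

\begin{proof}
Choose $K$ with $|\kappa(s)|\le K/s$, and let
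\[
 J=\int_0^1\frac{|B_u|}{u}\,du=\int_0^1\frac{2|B_u|}{\sqrt u}\,\frac{du}{2\sqrt u}.
\]
Jensen's inequality and Brownian scaling give $\E e^{aJ}\le\E e^{2a|B_1|}<\infty$ for all $a>0$. The integral in \eqref{e_FK} is at most $K|\xi|\log(1/s)+KJ$ in absolute value. Also, $\log(1/s)\le1/\sqrt s$ and $|g(y)|\le Ce^{C|y|}$. The first claim now follows from the Cauchy--Schwarz inequality.

For the second, the strong maximum principle shows that $g>0$ away from the origin. Hence \eqref{e_FK} and Fatou's lemma give $\liminf_{s\to0}H(s,0)\ge\E[g(B_1)e^{-KJ}]>0$.
\end{proof}

The next lemma takes the place of the spectral gap in~\cite{Henderson}. Evenness is what produces the factor $s/u$ rather than $\sqrt{s/u}$.

\begin{lem}\label{p_heat}
Let $c>0$ and $0<s\le u$. If $f$ is even and $|f(y)|\le e^{c|y|/\sqrt u}$ on $\R^3$, then
\[
 |P_{u-s}f(\xi)-P_uf(0)|\le C_c\,\frac su\,e^{(c+1)|\xi|/\sqrt s}.
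\]
\end{lem}

\begin{proof}
By scaling, we may take $u=1$. As $s+|\xi|^2\le2se^{|\xi|/\sqrt s}$, it is enough to prove
\[
 |P_{1-s}f(\xi)-P_1f(0)|\le C_c(s+|\xi|^2)e^{c|\xi|}.
\]
For $s\ge1/2$, this holds because $|P_\sigma f(\xi)|\le C_ce^{c|\xi|}$ for all $\sigma\in[0,1]$. For $s\le1/2$, differentiating the heat kernel gives
\[
 |\partial_\sigma P_\sigma f(\xi)|+|\nabla^2P_\sigma f(\xi)|\le C_ce^{c|\xi|}\qquad\text{for }\sigma\in[1/2,1].
\]
Thus $|P_{1-s}f(\xi)-P_1f(\xi)|\le C_cse^{c|\xi|}$. Since $P_1f$ is even, its gradient vanishes at the origin, and Taylor's formula gives $|P_1f(\xi)-P_1f(0)|\le C_c|\xi|^2e^{c|\xi|}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{p_expansion}]
For $G$ even in $\xi$, define
\[
 \D G(s,\xi)=\int_s^1P_{u-s}G(u,\cdot)(\xi)\,du-\int_0^1P_uG(u,\cdot)(0)\,du.
\]
Suppose that $G=O_*(s^{-a})$ with $a\in\{0,1/2\}$. Then $|P_uG(u,\cdot)(0)|\lesssim u^{-a}$, so the second integral converges. Using this bound for $u<s$ and Lemma~\ref{p_heat} for $u>s$, we get
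\begin{equation}\label{e_D}
 \D G=O_*\left(\int_0^su^{-a}\,du+\int_s^1\frac su\,u^{-a}\,du\right)=
 \begin{cases}
  O_*(\sqrt s)&\text{if }a=1/2,\\
  O_*(s\log(e/s))&\text{if }a=0.
 \end{cases}
\end{equation}

We apply this twice. By Lemma~\ref{p_crude}, $F=O_*(s^{-1/2})$, so we may define
\[
 \lambda=P_1g(0)+\int_0^1P_uF(u,\cdot)(0)\,du.
\]
Subtracting this from \eqref{e_Duhamel} and applying Lemma~\ref{p_heat} to $g$, with $u=1$, we obtain
\begin{equation}\label{e_loop}
 H=\lambda+\D F+O_*(s).
\end{equation}
The first case of \eqref{e_D} gives $H=\lambda+O_*(\sqrt s)$. In particular $H(s,0)\to\lambda$, so the positivity of $\lambda$ follows from Lemma~\ref{p_crude}. Together with $\kappa=\frac3{4s}+O(s^{-1/2})$, this improved bound on $H$ shows that
\[
 F=\frac{3\lambda}{4}\,G_0+O_*(1),\qquad\text{where }G_0(s,\xi)=\frac{|\xi|}{s}.
\]
Now \eqref{e_loop} and the second case of \eqref{e_D} give
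\begin{equation}\label{e_second}
 H=\lambda+\frac{3\lambda}{4}\,\D G_0+O_*(s\log(e/s)).
\end{equation}

It remains to compute $\D G_0$. The triangle inequality gives
\[
 |\D G_0(s,\xi)-\D G_0(s,0)|\le\int_s^1\frac{|\xi|}{u}\,du=|\xi|\log(1/s).
\]
Since $\E|B_u|=4\sqrt{u/\pi}$, we also have
\[
\begin{split}
 \D G_0(s,0)&=\frac4{\sqrt\pi}\left(\int_s^1\frac{\sqrt{u-s}}{u}\,du-2\right)\\
 &=\frac8{\sqrt\pi}\left(\sqrt{1-s}-\sqrt s\,\arccos\sqrt s-1\right)=-4\sqrt{\pi s}+O(s).
\end{split}
\]
Inserting the last two displays into \eqref{e_second} proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
L.~Alili and P.~Patie, \emph{Boundary crossing identities for diffusions having the time inversion property}, J. Theoret. Probab. \textbf{23} (2010), 65--84.

\bibitem{Appell}
P.~Appell, \emph{Sur l'\'equation $\partial^2z/\partial x^2-\partial z/\partial y=0$ et la th\'eorie de la chaleur}, J. Math. Pures Appl. (4) \textbf{8} (1892), 187--216.

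\bibitem{BBHR}
J.~Berestycki, \'E.~Brunet, S.~C. Harris, and M.~I. Roberts, \emph{Vanishing corrections for the position in a linear model of FKPP fronts}, Comm. Math. Phys. \textbf{349} (2017), 857--893; arXiv:1510.03329.

\bibitem{Bramson}
M.~Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983), no.~285.

\bibitem{EvS}
U.~Ebert and W.~van Saarloos, \emph{Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts}, Phys. D \textbf{146} (2000), 1--99.

\bibitem{Graham}
C.~Graham, \emph{Precise asymptotics for Fisher-KPP fronts}, Nonlinearity \textbf{32} (2019), 1967--1998.

\bibitem{HNRR}
F.~Hamel, J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media \textbf{8} (2013), 275--289.

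\bibitem{Henderson}
C.~Henderson, \emph{Population stabilization in branching Brownian motion with absorption and drift}, Commun. Math. Sci. \textbf{14} (2016), 973--985; arXiv:1409.4836.

\bibitem{HdV}
G.~Hern\'andez-del-Valle, \emph{On hitting times, Bessel bridges, and Schr\"odinger's equation}, arXiv:1203.6863.

\bibitem{Kesten}
H.~Kesten, \emph{Branching Brownian motion with absorption}, Stochastic Process. Appl. \textbf{7} (1978), 9--47.

\bibitem{NRR}
J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik, \emph{Refined long-time asymptotics for Fisher-KPP fronts}, Commun. Contemp. Math. \textbf{21} (2019), 1850072.

\end{thebibliography}

\end{document}
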